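\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{quest}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Nearly Orthogonal Vectors and\\ Maximal Independent Sets in Clique-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m_t(n,k)$ be the largest number of maximal independent sets of size $k$ in an $n$-vertex $K_t$-free graph. We prove that the exponent of $n$ in $m_t(n,k)$ falls short of $k$ by an amount between $k^{1/(t-1)}$ and $k^{O(\log t/\sqrt t)}$, up to constants depending on $t$. The construction rests on a new bound for a problem of Erd\H{o}s: for all $d\ge t$, there are $d^{\Omega(\sqrt t/\log t)}$ nonzero vectors in $\R^d$ such that among any $t$ of them some two are orthogonal. This is an exponential improvement on the exponent $\Omega(\log t/\log\log t)$ obtained by Alon and Szegedy in 1999. We also show that $m_t(n,k)=o(n^{k-1})$ for all $k\ge3$, which answers a question of He, Nie and Spiro.
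\end{abstract}

\section{Introduction}

An independent set in a graph is \emph{maximal} if every vertex outside it has a neighbor inside it. We call such a set an MIS, and a $k$-MIS if it has $k$ vertices. Bounds on the number of MIS's are used to analyze algorithms, and to count objects such as maximal triangle-free graphs~\cite{BP} and maximal sum-free sets~\cite{BLST}.

The basic result, due to Miller and Muller~\cite{MM60} and to Moon and Moser~\cite{MM65}, is that an $n$-vertex graph has at most $3^{n/3}$ MIS's. Hujter and Tuza~\cite{HT} lowered this to $2^{n/2}$ for triangle-free graphs. Nielsen~\cite{Nielsen} showed that the number of $k$-MIS's is maximized by $k$ disjoint cliques of nearly equal size, which have about $(n/k)^k$ of them.

He, Nie and Spiro~\cite{HNS} imposed both kinds of restriction at once. They defined $m_t(n,k)$ to be the largest number of $k$-MIS's in an $n$-vertex $K_t$-free graph, and asked for its order of magnitude when $k$ and $t$ are fixed.

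\begin{thm}[\cite{HNS}]\label{thm:HNS}
For fixed $k\ge1$ and $t\ge3$,
\[n^{k-\ceil{k/(t-1)}-o(1)}\le m_t(n,k)=O(n^{k-1}).\]
If $k\ge2(t-1)$, then the ceiling can be omitted.
\end{thm}

They also determined the order of $m_3(n,k)$ for $k\le4$, and they conjectured that $m_t(n,k)=O(n^{k-k/(t-1)})$ whenever $k\ge2(t-1)$. Calbet~\cite{Calbet} later connected the triangle-free case to saturation problems, and Hartel, Picasarri-Arrieta and Rautenbach~\cite{HPR} studied $K_4$-free graphs with $k$ linear in $n$.

Theorem~\ref{thm:HNS} says that forbidding $K_t$ lowers Nielsen's exponent $k$ by some amount between $1$ and about $k/(t-1)$. We show that this amount lies between two powers of $k$, and that both powers tend to zero polynomially in $t$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all fixed $k\ge1$ and $t\ge3$.
\begin{enumerate}
\item[(a)] $m_t(n,k)\ge n^{k-k^{C\log t/\sqrt t}-t-o(1)}$.
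\item[(b)] $m_t(n,k)=O\big(n^{k-k^{1/(t-1)}/t+t}\big)$.
\end{enumerate}
\end{thm}

For example, when $k=\floor{e^{\sqrt t/C}}$, part (a) gives $n^{k-2t-o(1)}$ MIS's. For large $t$ this is far more than the conjecture of~\cite{HNS} allows. The two bounds in Theorem~\ref{thm:main} do not match, and we do not determine the order of $m_t(n,k)$.

The heart of part (a) is a geometric problem of Erd\H{o}s. Let $\nu_t(d)$ be the largest size of a set of nonzero vectors in $\R^d$ such that among any $t$ of them some two are orthogonal. Such sets are called \emph{nearly orthogonal}. Rosenfeld~\cite{Rosenfeld} proved that $\nu_3(d)=2d$, and F\"uredi and Stanley~\cite{FS} conjectured that $\nu_t(d)$ is bounded by a fixed polynomial in $t$ and $d$. Alon and Szegedy disproved this.

\begin{thm}[\cite{AS}]\label{thm:AS}
There is a constant $c>0$ such that $\nu_t(d)\ge d^{c\log t/\log\log t}$ whenever $t$ is large and $d\ge t$.
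\end{thm}

In the other direction, Balla, Letzter and Sudakov~\cite{BLS} showed that $\nu_t(d)=O(d^{t/3})$ for fixed $t$. Over finite fields, Chawin and Haviv~\cite{CH} and Haviv, Mattheus, Milojevi\'c and Wigderson~\cite{HMMW} obtained the nearly optimal lower bound $d^{\Omega(t/\log t)}$. Over the reals, to our knowledge, Theorem~\ref{thm:AS} has not been improved. We show that the exponent grows polynomially with $t$ over the reals as well.

\begin{thm}\label{thm:vectors}
There is an absolute constant $c>0$ such that for all $d\ge t\ge3$,
\[\nu_t(d)\ge d^{c\sqrt t/\log t}.\]
Moreover, the vectors can be taken to have integer coordinates.
\end{thm}

Like Alon and Szegedy, we use random tensor products of $\pm1$ vectors. They rely on the theorem of Frankl and R\"odl~\cite{FR}, which finds one orthogonal pair in a set of vectors of exponentially small density. We use sets of density $e^{-O(\sqrt b)}$ in dimension $b$ instead, and show that they contain essentially the expected number of orthogonal pairs. This allows us to count by the method of Alon and R\"odl~\cite{AR}, as was done over finite fields in~\cite{HMMW}.

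Finally we turn to small $k$. He, Nie and Spiro asked whether the $o(1)$ term in Theorem~\ref{thm:HNS} is needed, already for $m_4(n,3)$. They also asked whether $m_t(n,t)=O(n^{t-2})$; see \cite[Questions 7.4 and 7.5]{HNS}. We answer the first question and obtain a power saving toward the second.

\begin{thm}\label{thm:small}
Let $k,t\ge3$ be fixed.
\begin{enumerate}
\item[(a)] We have $m_t(n,k)=o(n^{k-1})$.
\item[(b)] If $k\ge t$, then $m_t(n,k)=O(n^{k-1-\gamma})$ for some $\gamma=\gamma(t)>0$.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{thm:HNS}, this shows that $m_t(n,k)=n^{k-1-o(1)}$ if and only if $k<t$.

In Section~\ref{sec:constructions} we turn nearly orthogonal sets into graphs with many MIS's, which reduces Theorem~\ref{thm:main}(a) to Theorem~\ref{thm:vectors}. We prove Theorem~\ref{thm:vectors} in Section~\ref{sec:vectors}, Theorem~\ref{thm:main}(b) in Section~\ref{sec:large}, and Theorem~\ref{thm:small} in Section~\ref{sec:small}. Section~\ref{sec:concluding} collects some open problems.

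\medskip
\textbf{Notation.} Logarithms are natural. In statements about graphs, $n$ tends to infinity and the other parameters are fixed. We write $N(v)$ for the neighborhood of $v$, and $N[Y]$ for the set of vertices that lie in $Y$ or have a neighbor in $Y$.

\section{Constructions}\label{sec:constructions}

Our graphs come from matrices of low rank. It is well known that such a matrix gives a large code in which each symbol is determined by its neighbors in a graph; see for example~\cite{CDR}. To get MIS's we need more, since each wrong value of a symbol has to be ruled out by a \emph{single} neighbor. We arrange this with the convexity argument of Behrend~\cite{Behrend}. When $A$ is the all-ones matrix, the next lemma recovers the bound that~\cite{HNS} derived from the work of Gowers and Janzer~\cite{GJ}.

\begin{lem}\label{lem:transfer}
Let $t\ge3$, and let $A$ be a symmetric $k\times k$ integer matrix of rank $d$ with no zero on its diagonal. Let $H$ be the graph on $[k]$ in which distinct $i,j$ are adjacent when $A_{ij}\ne0$. If $H$ is $K_t$-free, then
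\[m_t(n,k)\ge n^{k-d}e^{-O(\sqrt{\log n})}.\]
\end{lem}

\begin{proof}
Let $N=\ceil{\sqrt{\log n}}$ and $Q=\floor{(n/k)^{1/N}}$, and let $B=[Q]^N\subseteq\Z^N$. Then $Q=e^{O(\sqrt{\log n})}$ and $2^{-N}n/k\le|B|\le n/k$. The \emph{profile} of a tuple $(x_1,\dots,x_k)\in B^k$ is the list of all the vectors and numbers
\[w_i=\sum_{j=1}^kA_{ij}x_j,\qquad \theta_{ij}=\ip{x_i}{x_j}\qquad(i,j\in[k]).\]
Fix $d$ rows that span the row space of $A$. The corresponding $d$ vectors $w_i$ determine all the others, and each of their coordinates takes at most $C_AQ$ values, where $C_A$ depends only on $A$. Hence there are at most $(C_AQ)^{dN}(NQ^2)^{k^2}$ profiles. Some profile is therefore shared by a family $\F$ of tuples with
\[|\F|\ge Q^{(k-d)N}C_A^{-dN}(NQ^2)^{-k^2}\ge n^{k-d}e^{-O(\sqrt{\log n})}.\]

Fix this profile. Take disjoint sets $V_1,\dots,V_k$, where $V_i$ is a copy of
\[\Big\{v\in B:\ \ip vv=\theta_{ii}\ \text{ and }\ \ip v{w_i}=\sum_{j=1}^kA_{ij}\theta_{ij}\Big\}.\]
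Join $u\in V_i$ to $v\in V_j$ when $ij\in E(H)$ and $\ip uv\ne\theta_{ij}$. Then add new vertices, each adjacent to exactly the vertices of $V_1$, until there are $n$ vertices in total. Call this graph $G$. A clique containing a new vertex has size at most 2, and every other clique projects injectively onto a clique of $H$. Thus $G$ is $K_t$-free.

Let $(x_1,\dots,x_k)\in\F$. By the definition of the profile, $x_i\in V_i$ for each $i$, and these $k$ vertices are independent. The new vertices are all adjacent to $x_1$. Suppose that $v\in V_i$ is adjacent to no $x_j$. Then $A_{ij}\ip v{x_j}=A_{ij}\theta_{ij}$ for every $j\ne i$, so
\[A_{ii}\ip v{x_i}=\ip v{w_i}-\sum_{j\ne i}A_{ij}\theta_{ij}=A_{ii}\theta_{ii}.\]
Since $A_{ii}\ne0$, we get $\ip v{x_i}=\theta_{ii}=\ip vv=\ip{x_i}{x_i}$, and hence $v=x_i$. So the members of $\F$ give distinct $k$-MIS's of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
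Let $c$ be the constant in Theorem~\ref{thm:vectors}, let $C=1/c$, and put
\[d=\max\big\{t,\ceil{k^{C\log t/\sqrt t}}\big\}\le k^{C\log t/\sqrt t}+t.\]
By Theorem~\ref{thm:vectors}, there are $k$ nonzero vectors in $\Z^d$ among any $t$ of which two are orthogonal. Their Gram matrix has rank at most $d$ and satisfies the hypotheses of Lemma~\ref{lem:transfer}.
\end{proof}

\section{Nearly Orthogonal Vectors}\label{sec:vectors}

Throughout this section $b$ is a multiple of 4 and $\ell=2\floor{\sqrt b/20}$. Thus $\ell$ is even and $\ell^2\le b/100$. We assume that $b$ is large enough that $\ell\ge6$. Let
\[\Omega=\{x\in\{\pm1\}^b:x_1x_2\cdots x_b=1\},\]
and call a subset of $\Omega$ \emph{large} if it has at least $e^{-\ell}2^b$ elements.

For $f:\{\pm1\}^b\to\R$, write $f=\sum_{S\subseteq[b]}\hat f(S)\prod_{i\in S}x_i$, and let $f^{=s}$ be the sum of the terms with $|S|=s$. Norms are taken with respect to the uniform probability measure. We use the following form of the hypercontractive inequality (see \cite[Chapter 9]{OD}): for every real $q\ge2$,
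\begin{equation}\label{eq:hyper}
\|f^{=s}\|_2\le(q-1)^{s/2}\|f\|_{q/(q-1)}.
\end{equation}

Our first lemma says that orthogonal pairs cannot be made rare by passing to large sets. Similar uses of hypercontractivity appear in communication complexity~\cite{GKKRW,KR}.

\begin{lem}\label{lem:mixing}
If $A,B\subseteq\Omega$ are large, then at least $|A||B|/\sqrt{2b}$ of the pairs in $A\times B$ are orthogonal.
\end{lem}

\begin{proof}
Let $f,g:\{\pm1\}^b\to\{0,1\}$ be the indicator functions of $A$ and $B$, and let $\alpha,\beta\ge e^{-\ell}$ be their means. Choose $x$ uniformly from $\{\pm1\}^b$, and independently choose $z$ uniformly from the vectors in $\{\pm1\}^b$ with coordinate sum zero. Write $xz$ for their coordinatewise product, and put $\Lambda=\E[f(x)g(xz)]$.

The number of orthogonal pairs in $A\times B$ is $2^b\binom b{b/2}\Lambda$. Since $\binom b{b/2}\ge2^b/\sqrt{2b}$, it suffices to show that $\Lambda\ge\alpha\beta$. We have
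\begin{equation}\label{eq:fourier}
\Lambda=\sum_{S\subseteq[b]}\lambda_{|S|}\hat f(S)\hat g(S),\qquad\text{where }\lambda_{|S|}=\E\prod_{i\in S}z_i.
\end{equation}
By symmetry, $\binom bs\lambda_s$ is the coefficient of $y^s$ in $\prod_i(1+z_iy)=(1-y^2)^{b/2}$. So $\lambda_s=0$ for odd $s$, and
\[|\lambda_{2j}|=\binom{b/2}j\Big/\binom b{2j}=\prod_{i=1}^j\frac{2i-1}{b-2i+1}.\]
For $1\le j\le b/4$ this is decreasing in $j$. In the same range each denominator exceeds $b/2$, and the numerators have average $j$, so
\begin{equation}\label{eq:lambda}
|\lambda_{2j}|\le(2j/b)^j.
\end{equation}

Both $f$ and $g$ are supported on $\Omega$, and $z\in\Omega$ because $4\mid b$. Hence complementary sets $S$ contribute equally to \eqref{eq:fourier}. In particular, $\emptyset$ and $[b]$ together contribute $2\alpha\beta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:error}
\Lambda\ge2\alpha\beta-2\sum_{j=1}^{b/4}|\lambda_{2j}|\,\|f^{=2j}\|_2\|g^{=2j}\|_2.
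\end{equation}

For $j\le\ell/2$, we apply \eqref{eq:hyper} with $q=\ell/j$ to get
\[\|f^{=2j}\|_2\le(\ell/j)^j\alpha^{1-j/\ell}\le(e\ell/j)^j\alpha,\]
and likewise for $g$. By \eqref{eq:lambda}, these values of $j$ contribute at most
\[\alpha\beta\sum_{j\ge1}\Big(\frac{2e^2\ell^2}{jb}\Big)^j\le\alpha\beta\sum_{j\ge1}6^{-j}=\frac{\alpha\beta}5\]
to the sum in \eqref{eq:error}. By monotonicity and Cauchy--Schwarz, the values $j>\ell/2$ contribute at most
\[|\lambda_\ell|\,\|f\|_2\|g\|_2\le(\ell/b)^{\ell/2}\sqrt{\alpha\beta}\le(e^2\ell/b)^{\ell/2}\alpha\beta\le\frac{\alpha\beta}{20}.\]
Therefore $\Lambda\ge2\alpha\beta-\alpha\beta/2\ge\alpha\beta$.
\end{proof}

Next we show that random vectors from $\Omega$ are very unlikely to avoid orthogonal pairs. The important feature is that this needs only about $b$ vectors.

\begin{lem}\label{lem:count}
Let $s\ge b$, and let $x_1,\dots,x_s,y_1,\dots,y_s$ be independent uniformly random elements of $\Omega$. The probability that $\ip{x_i}{y_j}\ne0$ for all $i,j\in[s]$ is at most $e^{-\ell s/4}$.
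\end{lem}

\begin{proof}
Put $\eta=2e^{-\ell}$. A random element of $\Omega$ lies in any given set that is not large with probability at most $\eta$.

For a large set $A\subseteq\Omega$, let $S(A)$ be the set of vectors in $\Omega$ that are orthogonal to fewer than $|A|/\sqrt{2b}$ members of $A$. If $A$ is not large, let $S(A)=\emptyset$. By Lemma~\ref{lem:mixing}, the set $S(A)$ is never large.

Let $A_i$ be the set of vectors in $\Omega$ that are orthogonal to none of $x_1,\dots,x_i$, so that $A_0=\Omega$. The event in the lemma says that every $y_j$ lies in $A_s$. The probability that this happens and $A_s$ is not large is at most $\eta^s$.

Suppose instead that $A_s$ is large, so that every $A_i$ is large. Whenever $x_i\notin S(A_{i-1})$ we have $|A_i|\le e^{-1/\sqrt{2b}}|A_{i-1}|$. This can happen at most $\ell\sqrt{2b}<s/2$ times. Thus $x_i\in S(A_{i-1})$ for at least $s/2$ indices $i$. The set $S(A_{i-1})$ depends only on $x_1,\dots,x_{i-1}$, so a union bound over the set of such indices shows that $A_s$ is large with probability at most $2^s\eta^{s/2}$.

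The total probability is at most $\eta^s+2^s\eta^{s/2}\le(18e^{-\ell})^{s/2}$. This is at most $e^{-\ell s/4}$ because $\ell\ge6$.
\end{proof}

We now take tensor products. This gives a bipartite strengthening of Theorem~\ref{thm:vectors}, of the kind that Balla~\cite{Balla} proved for Theorem~\ref{thm:AS}.

\begin{prop}\label{prop:bipartite}
If $s$ is sufficiently large and $d\ge s$, then there is a set of at least $d^{\sqrt s/(320\log s)}$ nonzero vectors in $\Z^d$ with the following property. For any two disjoint subsets of size $s$, some vector of the first is orthogonal to some vector of the second.
\end{prop}

\begin{proof}
Take $b=4\floor{s/4}$, so that $\ell\ge\sqrt s/20$. Let
\[h=\Big\lfloor\frac{\log d}{\log b}\Big\rfloor\ge\frac{\log d}{2\log s},\qquad K=\ceil{e^{\ell h/8}}\ge d^{\sqrt s/(320\log s)}.\]
For $i\in[K]$ and $r\in[h]$, choose $u_{i,r}\in\Omega$ uniformly and independently. Put $u_i=u_{i,1}\otimes\cdots\otimes u_{i,h}\in\{\pm1\}^{b^h}$, and note that $\ip{u_i}{u_j}=\prod_{r=1}^h\ip{u_{i,r}}{u_{j,r}}$.

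Call a pair $(I,J)$ of disjoint $s$-subsets of $[K]$ \emph{bad} if $\ip{u_i}{u_j}\ne0$ for all $i\in I$ and $j\in J$. A pair is bad only if the event of Lemma~\ref{lem:count} occurs in each of the $h$ independent factors. Since $K\le2e^{\ell h/8}$, the expected number of bad pairs is at most
\[\binom Ks^2e^{-\ell sh/4}\le\Big(\frac{2^s}{s!}\Big)^2<1.\]
Fix an outcome with no bad pair. Multiply $u_i$ by $i$ to make the vectors distinct, and append $d-b^h$ zero coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
For large $t$, apply Proposition~\ref{prop:bipartite} with $s=\floor{t/2}$. For the finitely many remaining $t$, the standard basis of $\R^d$ suffices once $c$ is small enough.
\end{proof}

\section{The case of large $k$}\label{sec:large}

We now prove upper bounds. We will often use the following observation.

\begin{lem}\label{lem:restrict}
Let $X$ be an MIS of $G$, let $Y\subseteq X$, and suppose that $X\setminus Y\subseteq U\subseteq V(G)$. Then $X\setminus Y$ is an MIS of $G[U\setminus N[Y]]$. Also, if $G$ is $K_t$-free, then any $k-1$ vertices lie in fewer than $t$ of its $k$-MIS's.
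\end{lem}

\begin{proof}
A vertex of $U\setminus N[Y]$ outside $X$ has a neighbor in $X$, and this neighbor is not in $Y$. For the second statement, the vertices that extend a given $(k-1)$-set to a $k$-MIS are pairwise adjacent.
\end{proof}

If some vertex has many neighbors in an MIS, then we can pass to its neighborhood and use induction on $t$. For the opposite case we use a rank argument.

\begin{lem}\label{lem:rank}
Let $R\subseteq V(G)$, and let $x_1,\dots,x_L$ be distinct, pairwise non-adjacent vertices outside $R$. Suppose that $Y_1,\dots,Y_L\subseteq R$ are such that each $Y_i\cup\{x_i\}$ is an MIS, and each $x_j$ has at most $\Delta$ neighbors in each $Y_i$. Then $L\le(|R|+1)^\Delta$.
\end{lem}

\begin{proof}
By maximality, $Y_i\cap N(x_j)$ is empty if and only if $i=j$. This set has at most $\Delta$ elements, so
\[\mathbf1[i=j]=\sum_{T\subseteq Y_i\cap N(x_j)}(-1)^{|T|}=\sum_{T\subseteq R,\ |T|\le\Delta}(-1)^{|T|}\,\mathbf1[T\subseteq Y_i]\,\mathbf1[T\subseteq N(x_j)].\]
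This writes the $L\times L$ identity matrix as a sum of at most $(|R|+1)^\Delta$ matrices of rank at most one.
\end{proof}

Lemma~\ref{lem:rank} says that a rough description of all but one vertex of an MIS leaves few options for the last vertex. We use it to show that a rough description of all the vertices usually determines the MIS.

\begin{lem}\label{lem:sparse}
Let $\Delta\ge1$ and $D=(t-1)\Delta$. Let $\F$ be a family of $k$-MIS's of an $n$-vertex $K_t$-free graph $G$, and suppose that no vertex has more than $\Delta$ neighbors in any member of $\F$. Then $|\F|=O(n^{k-k/(D+1)})$.
\end{lem}

\begin{proof}
For $R\subseteq V(G)$, let $Z(R)$ be the set of vertices $x$ such that some $X\in\F$ satisfies $x\in X$ and $X\setminus\{x\}\subseteq R$. By Lemma~\ref{lem:rank}, every independent subset of $Z(R)\setminus R$ has size at most $a=(|R|+1)^\Delta$. By the Erd\H{o}s--Szekeres bound~\cite{ES}, a $K_t$-free graph with independence number at most $a$ has fewer than $\binom{a+t-1}{t-1}\le(a+1)^{t-1}$ vertices. So there is a constant $C_1=C_1(k,t,\Delta)$ such that, for every $q\ge1$,
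\begin{equation}\label{eq:Z}
|Z(R)|\le C_1q^D\quad\text{whenever }|R|\le kq.
\end{equation}

Let $q=\floor{(n/2kC_1)^{1/(D+1)}}$, which is positive for large $n$. Fix a partition of $V(G)$ into $\ceil{n/q}$ blocks of size at most $q$. Let $P_1,\dots,P_k$ be its images under $k$ independent uniformly random permutations of $V(G)$. Two given distinct vertices lie in the same block of $P_i$ with probability at most $q/n$.

Fix an ordering $(x_1,\dots,x_k)$ of each $X\in\F$. The \emph{signature} of $X$ is $(B_1,\dots,B_k)$, where $B_i$ is the block of $P_i$ containing $x_i$. Put $R_i=\bigcup_{j\ne i}B_j$.

If another member $(x_1',\dots,x_k')$ of $\F$ has the same signature, then $x_i'\ne x_i$ for some $i$, and $x_i'\in Z(R_i)\cap B_i$. The set $R_i$ is independent of $P_i$. So by \eqref{eq:Z}, the probability that $X$ shares its signature with another member is at most
\[k\cdot C_1q^D\cdot\frac qn\le\frac12.\]
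Hence, for some choice of the partitions, at least half of the members of $\F$ have distinct signatures. This gives $|\F|\le2\ceil{n/q}^k=O(n^{k-k/(D+1)})$.
\end{proof}

\begin{prop}\label{prop:upper}
For integers $t\ge2$ and $d\ge1$, let $\kappa_t(d)=(t-1)!\,d(d+1)\cdots(d+t-2)$. If $k\ge\kappa_t(d)$, then $m_t(n,k)=O(n^{k-d})$.
\end{prop}

\begin{proof}
We use induction on $t$. The case $t=2$ holds because an edgeless graph has only one MIS. Let $t\ge3$ and $s=\kappa_{t-1}(d+1)$, so that $k\ge\kappa_t(d)=(t-1)ds$. Let $G$ be an $n$-vertex $K_t$-free graph.

First consider the $k$-MIS's $X$ in which some vertex $v$ has at least $s$ neighbors. Choose $s$ of these neighbors, and let $Y$ consist of the other $k-s$ vertices of $X$. By Lemma~\ref{lem:restrict}, the set $X\setminus Y$ is an $s$-MIS of the $K_{t-1}$-free graph $G[N(v)\setminus N[Y]]$. By induction, the number of such $X$ is at most
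\[n\cdot n^{k-s}\cdot O(n^{s-d-1})=O(n^{k-d}).\]

The remaining $k$-MIS's satisfy the hypothesis of Lemma~\ref{lem:sparse} with $\Delta=s-1$. Here $D+1\le(t-1)s\le k/d$, so there are $O(n^{k-d})$ of these as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $d=\ceil{k^{1/(t-1)}/t}-t$. It suffices to show that $m_t(n,k)=O(n^{k-d})$, which is trivial if $d\le0$. If $d\ge1$, then $d+t-2<k^{1/(t-1)}/t$. Hence $\kappa_t(d)\le k$, and Proposition~\ref{prop:upper} applies.
\end{proof}

\section{The cases $k=3$ and $k=t$}\label{sec:small}

By Lemma~\ref{lem:restrict}, we have $m_t(n,k)\le n^{k-j}\max_{n'\le n}m_t(n',j)$ for all $j\le k$. It therefore suffices to prove Theorem~\ref{thm:small}(a) for $k=3$ and Theorem~\ref{thm:small}(b) for $k=t$.

In this section $G$ is a $K_t$-free graph on $n$ vertices, with $n$ large. We write $\mu(x)$ for the number of $k$-MIS's containing the vertex $x$, and put $\mu(W)=\sum_{x\in W}\mu(x)$. Both proofs show that if $\mu(W)$ is big, then so is $\mu(W\cap N(w))$ for some $w\in W$. Repeating this $t$ times, starting from $W=V(G)$, produces a $K_t$.

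For part (a) we use the triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS}. It states that for every $\epsilon>0$ there is an $\eta>0$ such that any $N$-vertex graph with fewer than $\eta N^3$ triangles can be made triangle-free by deleting fewer than $\epsilon N^2$ edges. The same lemma was applied to tripartite $G$ in~\cite{HNS}.

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
Let $k=3$. By the discussion above, it is enough to prove the following.

\begin{claim}
For every $\epsilon>0$ there is a $\delta=\delta(\epsilon,t)>0$ such that if $\mu(W)\ge\epsilon n^2$, then some $w\in W$ has $\mu(W\cap N(w))\ge\delta n^2$.
\end{claim}

Let $W'=\{x\in W:\mu(x)\ge\epsilon n/2\}$. Then $\mu(W')\ge\epsilon n^2/2$, so at least $\epsilon n^2/6$ of the 3-MIS's meet $W'$. Write each of these as $\{w,y,z\}$ with $w\in W'$, and mark the triangle $wyz$ in the complete tripartite graph whose parts are copies of $W'$, $V(G)$ and $V(G)$. Let $\Gamma$ be the spanning subgraph formed by the edges of the marked triangles.

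By Lemma~\ref{lem:restrict}, each edge lies in fewer than $t$ marked triangles. So at least $\epsilon n^2/6t$ edges must be deleted to make $\Gamma$ triangle-free. By the removal lemma, $\Gamma$ has at least $\eta n^3$ triangles for some $\eta=\eta(\epsilon,t)>0$. Some edge $yz$ between the last two parts thus lies in at least $\eta n$ triangles.

Let $wyz$ be a marked triangle on this edge. If $w'yz$ is any other triangle of $\Gamma$, then in $G$ the vertex $w'$ is distinct from $y$ and $z$ and adjacent to neither. Since $\{w,y,z\}$ is an MIS, $w'$ must be adjacent to $w$. Hence $\mu(W\cap N(w))\ge(\eta n-1)\epsilon n/2$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
We prove by induction on $t\ge2$ that $m_t(n,t)=O(n^{t-1-\gamma})$ for some $0<\gamma\le1$. For $t=2$ we can take $\gamma=1$. Let $k=t\ge3$, and suppose that $m_{t-1}(n,t-1)=O(n^{t-2-\gamma'})$ with $0<\gamma'\le1$.

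\begin{claim}\label{cl:poly}
Fix $0<\beta<\gamma'/2t$. If $\mu(W)\ge n^{t-1-\beta}$, then some $w\in W$ has $\mu(W\cap N(w))\ge n^{t-1-3t\beta}$.
\end{claim}

\begin{proof}
Let $W'=\{x\in W:\mu(x)\ge\frac12n^{t-2-\beta}\}$, so that $\mu(W')\ge\frac12n^{t-1-\beta}$. If some $w\in W'$ has at least $n^{1-2t\beta}$ neighbors in $W'$, then we are done. Suppose that there is no such $w$.

Consider the pairs $(Y,x)$ such that $x\in W'\setminus Y$ and $Y\cup\{x\}$ is a $t$-MIS. By Lemma~\ref{lem:restrict}, there is a collection $\mathcal P$ of at least $\mu(W')/t$ such pairs in which the sets $Y$ are distinct. Call $(Y',x')\in\mathcal P$ an \emph{obstacle} for a different pair $(Y,x)\in\mathcal P$ if $x'\in N(x)\cup\{x\}$ or if $Y'\subseteq N(x)$.

Put $q=n^{2\beta}$, and let $R$ contain each vertex independently with probability $p=q/n=o(1)$. Say that $(Y,x)$ is \emph{present} if $Y\subseteq R$ and $x\notin R$. Fix $(Y,x)\in\mathcal P$ and condition on its being present. We estimate the expected number of its obstacles that are present.
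\begin{itemize}
\item Let $1\le j\le t-1$. To specify an obstacle with $x'\in N(x)\cup\{x\}$ and $|Y'\setminus Y|=j$, we choose $x'$, the set $Y'\cap Y$, and $j-1$ vertices of $Y'\setminus Y$. This leaves fewer than $t$ options for the last vertex. So there are $O(n^{j-2t\beta})$ such obstacles, each present with probability at most $p^j$. Summing over $j$, they contribute $O(q^{t-1}n^{-2t\beta})=o(1)$.
\item If $Y'\subseteq N(x)$, then $Y'$ is disjoint from $Y$, and it is a $(t-1)$-MIS of the $K_{t-1}$-free graph $G[N(x)\setminus N[\{x'\}]]$. Summing over $x'$, there are $O(n^{t-1-\gamma'})$ such obstacles. They contribute $O(q^{t-1}n^{-\gamma'})=o(1)$.
\end{itemize}
Let $L$ be the number of present pairs that have no present obstacle. The estimates above give
\[\E L\ge(1-o(1))|\mathcal P|p^{t-1}=\Omega(n^{-\beta}q^{t-1})=\Omega(n^\beta q^{t-2}).\]
On the other hand, these $L$ pairs satisfy the hypotheses of Lemma~\ref{lem:rank} with $\Delta=t-2$. Since $|R|$ is binomial with mean $q$, we get $\E L\le\E(|R|+1)^{t-2}=O(q^{t-2})$, a contradiction.
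\end{proof}

Now put $\gamma=\gamma'/(3t)^t$. If $\mu(V(G))\ge n^{t-1-\gamma}$, then we can apply Claim~\ref{cl:poly} successively with $\beta=\gamma,3t\gamma,\dots,(3t)^{t-1}\gamma$ to find a $K_t$ in $G$. Hence $G$ has fewer than $n^{t-1-\gamma}$ MIS's of size $t$.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

The main problem left open is to close the gap between the exponents $1/(t-1)$ and $t^{-1/2+o(1)}$ in Theorem~\ref{thm:main}. The corresponding gap for nearly orthogonal sets lies between Theorem~\ref{thm:vectors} and the bound $O(d^{t/3})$ of~\cite{BLS}.

\begin{quest}\label{quest:vectors}
Is there an $\epsilon>0$ such that $\nu_t(d)\ge d^{\,t^{1/2+\epsilon}}$ whenever $t$ is large and $d$ is large in terms of $t$?
\end{quest}

A positive answer seems to require something other than $\pm1$ vectors, because the scale $\sqrt b$ in Lemma~\ref{lem:mixing} is the right one. Indeed, fixing $\ceil{K\sqrt b}$ coordinates to equal 1 shifts the inner products by about $K$ standard deviations, and for large $K$ this makes orthogonal pairs much rarer.

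One could also hope to use the larger nearly orthogonal sets that exist over finite fields~\cite{CH,HMMW}. This would replace $\sqrt t$ by $t$ in Theorem~\ref{thm:main}(a). The difficulty is that the last step in the proof of Lemma~\ref{lem:transfer} uses the positivity of the real inner product.

\begin{quest}
Does Lemma~\ref{lem:transfer} hold for matrices over $\mathbb F_2$, with the conclusion $m_t(n,k)\ge n^{k-d-o(1)}$?
\end{quest}

Finally, our constant $\gamma$ in Theorem~\ref{thm:small}(b) is very small. We do not know whether one can take $\gamma=1$, as asked in~\cite{HNS}, even for $t=4$.

\end{document}
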